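\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{{\rm P}}
\newcommand{\EE}{{\rm E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Minimax rates for distributed estimation\\ with quantum communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of a $d$-dimensional Gaussian mean from classical data
that are spread over machines which can exchange qubits. With noise level
$\sigma$, an error $\eps\ll\sigma$ per coordinate is known to cost
$d\sigma^2/\eps^2$ classical bits, up to constants. We show that in high dimensions
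the quantum cost is of the exact order $d\sigma/\eps$. The lower bound allows any
number of rounds and any entangled state shared by all the machines, while the
matching protocol needs no prior entanglement. In the remaining dimensions our
bounds agree up to a squared logarithm. We also derive the corresponding minimax
rates for smooth signals in white noise.
\end{abstract}

\section{Introduction}

When observations are stored on many machines, the accuracy of a statistical
analysis is limited by what the machines can tell each other as well as by the
amount of data. The standard test case for this effect is the estimation of a
Gaussian mean. Each of $m$ machines sees a noisy copy of a vector in $\RR^d$, and
a central machine would like to know the average of these copies. The problem is an
idealized form of the averaging step found in many distributed algorithms.

For classical links the cost of this step is well understood. Zhang et al.\ (2013),
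Garg et al.\ (2014) and Braverman et al.\ (2016) proved lower bounds, including for
interactive protocols, and Cai and Wei (2020) found the sharp rate for one-round
protocols. Nonparametric versions are due to Zhu and Lafferty (2018), Szab\'o and
van Zanten (2020) and Cai and Wei (2022). The conclusion is that averaging cannot be
compressed. Although the answer consists of only $d$ numbers, of the order of $md$
bits are needed to match the accuracy of the pooled sample mean.

It is natural to ask whether this remains true if the links can carry qubits.
Quantum savings have been found for other tasks in distributed learning, see for
instance Gilboa et al.\ (2024) and Gragera Garc\'es and Pira (2026), and Doosti et
al.\ (2026) study distributed testing when the data themselves are quantum states.
To our knowledge, however, the minimax rate of the basic estimation problem has
remained open. The classical lower bounds do not carry over, since they condition on
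a transcript of the messages. Holevo's bound yields only the length of the answer.
Entanglement among all machines is a particular obstacle. The norm inequalities
that control it for two parties fail for three (P\'erez-Garc\'ia et al.\ (2008)), and
it can be exponentially more useful than quantum messages (Chakraborty et al.\
(2026)).

In this paper we answer the question. The $md$ bits can be replaced by
$d\sqrt m+m\log^2m$ qubits, and no protocol can do with fewer than $d\sqrt m+m$,
up to constants. More generally, in high dimensions the optimal error is inversely
proportional to the amount of communication, where classically it is inversely
proportional to its square root. This resembles the Heisenberg limit of quantum
metrology (Giovannetti et al.\ (2006)). Here, however, the data are classical and the
machines may process them in an arbitrary way.

The main contribution is the lower bound. It starts from the expansion of a protocol
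due to Yao (1993) and Kremer (1995). As in the two-party polynomial method of
Razborov (2003), we then show that a success probability cannot vary too quickly
along a family of input distributions. The new step deals with many entangled
parties: we continue the family to complex parameters and normalize each machine
separately by a matrix-valued outer function. Such functions are a standard tool in
complex interpolation (Coifman et al.\ (1982), Pisier (1992)). On the constructive
side, the closest earlier work concerns oracle models, where all coordinates of a
vector are written into phases at once (Jordan (2005), Cornelissen et al.\ (2022)).
Accumulating phases over processors or over classical samples goes back to Grover
(1997) and is also used by Zhao et al.\ (2026). Simulating an oracle by communication,
as in Buhrman et al.\ (1998), loses logarithmic factors. We remove these from the
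leading term by letting two parties walk on a graph together, an idea of Aaronson and
Ambainis (2005); see also Chakraborty et al.\ (2022).

Section \ref{sec: model} describes the model and the protocols. Section
\ref{sec: finite} contains the lower and upper bounds for finite-dimensional means.
In Section \ref{sec: smooth} we turn to smooth signals in white noise and list what is
left open. The proofs are in Appendices \ref{app: A} and \ref{app: B}.

\section{Distributed Gaussian model with quantum links}\label{sec: model}

There are $m$ local machines and a central machine, which we call the centre.
Machine $j$ observes
\begin{equation}\label{eq: model}
Y^j=\theta+\sigma Z^j,\qquad j=1,\dots,m,
\end{equation}
where $\theta\in\RR^d$ is unknown, $\sigma>0$ is known and the $Z^j$ are independent
standard Gaussian vectors. The centre has no data.

The memories of the centre and the machines are Hilbert spaces $H_0$ and
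$H_1,\dots,H_m$ of arbitrary finite dimensions. They start in a unit vector
$\psi\in H_0\otimes\dots\otimes H_m$, which does not depend on the data but is
otherwise arbitrary. A \emph{protocol of cost $B$} consists of $B$ exchanges, with
machines $j_1,\dots,j_B$ that are fixed in advance. In the $k$th exchange the centre
applies a unitary to $H_0$ and sends one of its qubits to machine $j=j_k$. That
machine applies a unitary $U_k(Y^j)$, depending measurably on its data, to the qubit
and $H_j$, and returns the qubit. At the end the centre obtains an estimator
$\hat\theta$ from a measurement, that is, a positive operator valued measure $\Pi$
acting on $H_0$. All operations may also depend on shared or private classical
randomness.

This is the usual coordinator model. A bit or qubit sent in either direction takes
one exchange, and one sent between two local machines takes two. Intermediate
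measurements are covered because they can be deferred to the end.

We say that a protocol has \emph{accuracy $\eps$} on $\Theta\subset\RR^d$ if
\[
\sup_{\theta\in\Theta}\EE_\theta\|\hat\theta-\theta\|_2^2\le d\eps^2 .
\]
The pooled sample mean has accuracy $\sigma/\sqrt m$. We write $a\lesssim b$ if
$a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The constants are universal,
except in Section \ref{sec: smooth} and Appendix \ref{app: B}.

\section{Results for finite-dimensional means}\label{sec: finite}

We ask for the smallest cost of accuracy $\eps$ on the cube $[-R,R]^d$, in the range
$C\sigma/\sqrt m\le\eps\le R/C$ for a large constant $C$. For classical protocols the
answer is of the order
\begin{equation}\label{eq: classical}
d\log\frac R\eps+\frac{d\sigma^2}{\eps^2},
\end{equation}
see Braverman et al.\ (2016) and Cai and Wei (2020). The first term is the length of
the answer. The second says that $\sigma^2/\eps^2$ machines each have to send about
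one bit per coordinate.

\subsection{Arbitrary interaction and entanglement}

A quantum protocol must still deliver the answer and must still contact
$\sigma^2/\eps^2$ machines. Our first theorem identifies a third cost, which is the
largest of the three if $R\asymp\sigma$ and $1\ll\sigma/\eps\ll d$.

\begin{theorem}[lower bound]\label{thm: lower}
Let $0<\eps\le R/1000$. If a protocol of cost $B$, with any initial state, has
accuracy $\eps$ on $[-R,R]^d$, then $m\gtrsim\sigma^2/\eps^2$ and
\[
B\gtrsim d\log\frac R\eps+\frac{d\sigma}{\eps}+\frac{\sigma^2}{\eps^2}.
\]
\end{theorem}

\begin{proof}
See Section \ref{sec: proof lower}.
\end{proof}

To see where the middle term comes from, take $\sigma=1$ and run the protocol on the
data $\theta+z\omega+\sqrt{1-z^2}Z^j$, where the standard Gaussian vector $\omega$ is
the same for all machines. No single machine can notice this change. Yet $z\omega$
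acts as a bias that averaging does not remove. The probability $p(z)$ that
$\hat\theta$ is close to $\theta$ is therefore near one at $z=0$, but exponentially
small in $d$ once $|z|$ exceeds a multiple of $\eps$. For complex $z$ we show that a
suitable modification of $p$ is bounded by $e^{CB}$. An analytic function with this
bound can have such a narrow peak only if $B\eps\gtrsim d$.

\subsection{Averaging in the phase}

To attain the bound we let the centre keep one qubit for each coordinate. Every
machine rotates all these qubits by small angles that depend on its data. The angles
add up over the machines, and the qubits are measured only after the last machine has
acted. A rotation by angles of order $r$ turns out to cost about $rd$ exchanges, and
$r^{-2}$ such rotations reveal a difference in mean of order $r$. For binary data this
gives the following comparison procedure.

\begin{lemma}\label{lem: sign}
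Suppose the machines hold i.i.d.\ vectors $x^j\in\{-1,1\}^d$ with independent
coordinates and mean $\mu$. Let $r\in(0,1]$ and let the centre hold a vector
$\hat\mu\in[-1,1]^d$. There is a protocol that uses $\lceil r^{-2}\rceil$ machines,
has cost $\lesssim d/r+r^{-2}\log^2(2/r)$, and outputs $s\in\{-1,1\}^d$ such that
\[
\operatorname{sign}(\mu_i-\hat\mu_i)\,\EE s_i\ge2^{-20}
\]
for every $i$ with $r/2\le|\mu_i-\hat\mu_i|\le r$. Only the operations of the centre
depend on $\hat\mu$, and only classical randomness is shared in advance.
\end{lemma}

\begin{proof}
See Section \ref{sec: proof sign}.
\end{proof}

Applying the lemma with decreasing values of $r$ produces an estimator. With Section
\ref{sec: smooth} in mind, we allow the coordinates to have different ranges.

\begin{theorem}[upper bound]\label{thm: upper}
There is a universal constant $C$ such that for all $\eps,R_1,\dots,R_d>0$ and
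$m\ge C\sigma^2/\eps^2$, accuracy $\eps$ on $\prod_i[-R_i,R_i]$ is attained by a
protocol of cost
\[
B\lesssim\sum_{i=1}^d\log\Big(2+\frac{R_i}\eps\Big)+\frac{d\sigma}{\eps}
+\frac{\sigma^2}{\eps^2}\log^2\Big(2+\frac\sigma\eps\Big).
\]
The protocol uses shared classical randomness but no prior entanglement.
\end{theorem}

\begin{proof}
See Section \ref{sec: proof upper}.
\end{proof}

\subsection{Summary of results for finite-dimensional means}

On a cube the two theorems differ only by the squared logarithm in the last term.
Hence, if $d\gtrsim(\sigma/\eps)\log^2(2+\sigma/\eps)$, the optimal cost is of the exact
order
\[
d\log\frac R\eps+\frac{d\sigma}{\eps},
\]
which should be compared with \eqref{eq: classical}. If $m\log^4(2m)\lesssim d^2$, this
covers the whole range of $\eps$, and prior entanglement saves at most a constant
factor. Table \ref{tab: sum} shows the cost of matching the pooled sample mean. For
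$m\ge d^2$ an average of $O(\log^2m)$ qubits per machine suffices, whereas classical
protocols need of the order of $d$ bits per machine.

\begin{table}[h]
\begin{center}
\begin{tabular}{|lcc|}
\hline
Resources & Necessary & Sufficient\\
\hline\hline
bits (known) & $dm$ & $dm$\\
qubits & $d\sqrt m+m$ & $d\sqrt m+m\log^2m$\\
qubits and arbitrary entanglement & $d\sqrt m+m$ & $d\sqrt m+m\log^2m$\\
\hline
\end{tabular}
\caption{Order of the cost of accuracy $C\sigma/\sqrt m$, for $R=\sigma$ and large $m$.}
\label{tab: sum}
\end{center}
\end{table}

\section{Results for smooth signals}\label{sec: smooth}

We now consider the distributed signal-in-white-noise model in the form given by
Szab\'o and van Zanten (2019). For $n\ge m$, machine $j$ observes
\[
Y^j_i=\theta_i+\sqrt{m/n}\,Z^j_i,\qquad i=1,2,\dots,
\]
and $\theta$ belongs to the hyperrectangle
$H^\beta(M)=\{\theta:|\theta_i|\le Mi^{-1/2-\beta}\text{ for all }i\}$. Protocols are
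defined as before, with $\hat\theta\in\ell^2$. With a total of $B$ classical bits, the
minimax squared error for signals of smoothness $\beta$ is of the order
\begin{equation}\label{eq: classical np}
n^{-\frac{2\beta}{1+2\beta}}+B^{-2\beta}+\Big(\frac m{nB}\Big)^{\frac{\beta}{1+\beta}},
\end{equation}
see Zhu and Lafferty (2018) for Sobolev balls and Cai and Wei (2022) for Besov balls.
With qubits the last term changes. Define
\[
\delta(B,k)=n^{-\frac{2\beta}{1+2\beta}}+B^{-2\beta}
+\Big(\frac m{nB^2}\Big)^{\frac{2\beta}{3+2\beta}}
+\Big(\frac m{nk}\Big)^{\frac{2\beta}{1+2\beta}}.
\]

\begin{theorem}[smooth signals]\label{thm: smooth}
For all $\beta,M>0$, $n\ge m$ and $B\ge2$,
\[
\delta(B,B)\lesssim\inf\sup_{\theta\in H^\beta(M)}\EE_\theta\|\hat\theta-\theta\|_2^2
\lesssim\delta(B,B/\log^2B).
\]
The infimum is over all protocols of cost at most $B$, and the constants depend only
on $\beta$ and $M$.
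\end{theorem}

\begin{proof}
See Section \ref{sec: proof smooth}.
\end{proof}

In particular, the non-distributed rate $n^{-2\beta/(1+2\beta)}$ requires of the order
of $\sqrt m\,n^{1/(1+2\beta)}+m$ qubits and is attained with
$\sqrt m\,n^{1/(1+2\beta)}+m\log^2(2m)$ of them. By \eqref{eq: classical np} the classical
budget is $m\,n^{1/(1+2\beta)}$.

Some questions remain. We have not determined the logarithmic factor in the regime
where the number of machines contacted dominates the cost. Our lower bound charges for
communication in both directions and assumes a fixed order of contacts, so it does not
cover free feedback from the centre. Finally, the protocol behind Theorem
\ref{thm: smooth} uses the value of $\beta$, and we do not know the quantum cost of
adapting to it.

\appendix

\section{Proofs for Section \ref{sec: finite}}\label{app: A}

\subsection{Proof of Theorem \ref{thm: lower}}\label{sec: proof lower}

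We use two classical results. Integrals over the unit circle are with respect to
normalized arc length, and bounded analytic functions on the unit disc are identified
with their radial limits.

\emph{Mehler's formula} (e.g.\ Janson (1997), Chapter 4). For bounded measurable $f$
on $\RR^d$ and complex $|z|<1$, let
\[
M_zf(\omega)=\big(2\pi(1-z^2)\big)^{-d/2}\int f(y)
\exp\Big(-\frac{\sum_i(y_i-z\omega_i)^2}{2(1-z^2)}\Big)\,dy .
\]
This is analytic in $z$ and equals $\EE f(z\omega+\sqrt{1-z^2}Z)$ for real $z$. The
operator $M_z$ multiplies the Hermite component of degree $k$ by $z^k$. Hence it is a
contraction in $L^2$ of the standard Gaussian measure.

\emph{Matrix factorization} (Wiener and Masani (1957)). Let $G$ be a measurable matrix
function on the unit circle with $I\le G\le cI$ for some $c<\infty$. Then there is an
analytic matrix function $F$ on the disc such that $F$ and $F^{-1}$ are bounded and
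$F^*F=G$ almost everywhere on the circle.

By scaling we take $\sigma=1$. Each of the three terms in the theorem is derived from
the assumption that the Bayes risk under one fixed prior is at most $d\eps^2$. We may
therefore fix the value of any classical randomness. Let $b_j$ be the number of
exchanges with machine $j$, so that $\sum b_j=B$, and call the machine active if
$b_j\ge1$.

\paragraph{Step 1: the number of machines.}
The law of $\hat\theta$ depends only on the data of the $m'\le\min(m,B)$ active
machines. Give the coordinates of $\theta$ independent priors with density
$R^{-1}\cos^2(\pi u/(2R))$ on $[-R,R]$, which has Fisher information $\pi^2/R^2$. The van
Trees inequality (Gill and Levit (1995)) gives $\eps^2\ge1/(m'+\pi^2/R^2)$. Thus
$\min(m,B)\ge1/(2\eps^2)$.

From now on $\theta$ is uniform on the cube. Let $S_\theta$ be the ball of radius
$4\eps\sqrt d$ around $\theta$. Markov's inequality and the bound $(2\pi e/d)^{d/2}$ for
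the volume of the unit ball give
\begin{equation}\label{eq: ball}
\PP(\hat\theta\in S_\theta)\ge15/16,\qquad\operatorname{vol}(S_\theta)\le(17\eps)^d .
\end{equation}

\paragraph{Step 2: the length of the answer.}
Write $U_k(y)=\sum_{u,u'\in\{0,1\}}\ket{u'}\bra u\otimes U_k^{u'u}(y)$, where the blocks
$U_k^{u'u}(y)$ are contractions on $H_{j_k}$. Multiplying out, the unitary performed by
the whole protocol is
\begin{equation}\label{eq: expansion}
U=\sum_{\tau}W_\tau\otimes K_{1,\tau_1}(Y^1)\otimes\dots\otimes K_{m,\tau_m}(Y^m).
\end{equation}
Here $\tau=(\tau_1,\dots,\tau_m)$, the index $\tau_j$ takes $4^{b_j}$ values, all factors
are contractions, and $W_\tau$ does not depend on the data. For inactive machines the
factor is $I$. By the Cauchy--Schwarz inequality, for every Borel set $S$ and all data,
\[
\|(\Pi(S)^{1/2}\otimes I)U\psi\|^2
\le4^B\sum_\tau\|(\Pi(S)^{1/2}W_\tau\otimes I)\psi\|^2=:4^B\nu(S).
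\]
The left side is the conditional probability that $\hat\theta\in S$, and $\nu$ is a fixed
measure of total mass at most $4^B$. By Fubini's theorem and \eqref{eq: ball} we get
$15/16\le16^B(9\eps/R)^d$. Hence $B\gtrsim d\log(R/\eps)$.

It remains to prove that $B\gtrsim d/\eps$. Put $\rho=1000\eps\le R$. As we already know
that $B\gtrsim d$, we may assume that $\rho\le1/8$.

\paragraph{Step 3: an analytic family of inputs.}
Let $\omega$ be a standard Gaussian vector, independent of $\theta$ and the $Z^j$. For a
pair $a=(\tau',\tau)$ write $a_j=(\tau_j',\tau_j)$, and for complex $|z|<1$ define
\begin{gather*}
A_{j,a_j}(z)=M_z\big[K_{j,\tau_j'}(\theta+\cdot)^*K_{j,\tau_j}(\theta+\cdot)\big](\omega),\\
T(z)=\sum_aW_{\tau'}^*\Pi(S_\theta)W_\tau\otimes A_{1,a_1}(z)\otimes\dots\otimes A_{m,a_m}(z),
\qquad p(z)=\langle\psi,T(z)\psi\rangle .
\end{gather*}
The index $a_j$ takes $16^{b_j}$ values. These objects depend on $(\theta,\omega)$ and are
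analytic in $z$. Applying the contraction property of $M_z$ to vector-valued functions,
component by component, we obtain
\begin{equation}\label{eq: mehler}
\EE_\omega\,A_{j,a_j}(z)^*A_{j,a_j}(z)\le I .
\end{equation}
For real $z$, take the data to be $\theta+z\omega+\sqrt{1-z^2}Z^j$. They are independent
given $(\theta,\omega)$, so by \eqref{eq: expansion} $T(z)$ is the conditional expectation
of $U^*(\Pi(S_\theta)\otimes I)U$. Consequently $0\le T(z)\le I$, and $p(z)$ is the
conditional probability that $\hat\theta\in S_\theta$ for these data. In particular
$\EE p(0)\ge15/16$.

We claim that
\begin{equation}\label{eq: small}
\EE p(z)\le e^{-4d}\qquad\text{for real }z\text{ with }\rho\le|z|<1 .
\end{equation}
Indeed, given $\theta'=\theta+z\omega$, the output $\hat\theta$ is independent of $\theta$.
If $\gamma_z$ is the $N(0,z^2)$ density, then the joint density of $(\theta,\theta')$ is
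at most $(2R)^{-d}\prod_i\sup_{|u|\le R}\gamma_z(\theta_i'-u)$. Each supremum has integral
$1+2R/(\sqrt{2\pi}|z|)$ over $\theta_i'$. Integrating first over $\theta$ in the ball
around $\hat\theta$ and then over $\theta'$ gives
\[
\EE p(z)\le(17\eps)^d\Big(\frac1{2R}+\frac1{\sqrt{2\pi}\,\rho}\Big)^d\le(0.016)^d\le e^{-4d}.
\]

\paragraph{Step 4: a change of variable.}
The function $J(\zeta)=2\zeta/(1+\zeta^2)$ maps the unit disc conformally onto the
complement of $\{x\in\RR:|x|\ge1\}$, is increasing on $(-1,1)$, and satisfies
$J(e^{\ii s})=1/\cos s$. Define
\[
\kappa(\zeta)=\tfrac12J^{-1}\big(J(2\rho)J(\zeta)\big),\qquad
\Gamma=\{e^{\ii s}:|\cos s|\le J(2\rho)\}.
\]
Then $\kappa$ is analytic on the disc, $\kappa(0)=0$ and $|\kappa|\le1/2$. On the rest
$\Gamma^c$ of the circle, $\kappa$ is real and $|\kappa|\ge\rho$. The measure of $\Gamma$ is
\[
h=\frac2\pi\arcsin J(2\rho)\le J(2\rho)\le4\rho\le\frac12 .
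\]
Let $\bar p=(1-h)^{-1}\int_{\Gamma^c}p\circ\kappa$. Then $0\le\bar p\le1$, and
$\EE\bar p\le e^{-4d}$ by \eqref{eq: small}.

\paragraph{Step 5: normalizing the machines.}
Fix $(\theta,\omega)$. For every active $j$ define on the circle the bounded, positive
semidefinite function
\[
G_j=1_\Gamma\,16^{-b_j}\sum_{a_j}(A_{j,a_j}\circ\kappa)^*(A_{j,a_j}\circ\kappa).
\]
Factorize $I+G_j=F_j^*F_j$ by the Wiener--Masani theorem. Let $F$ be the tensor product of
the $F_j$, with the identity on $H_0$ and on the inactive machines. Almost everywhere on
$\Gamma^c$ the matrix $F$ is unitary. Almost everywhere on $\Gamma$ we have
$\|(A_{j,a_j}\circ\kappa)F_j^{-1}\|\le4^{b_j}$. Since $T$ has $16^B$ terms, it follows that
\begin{equation}\label{eq: gamma}
\|(T\circ\kappa)F^{-1}\|\le64^B\qquad\text{a.e.\ on }\Gamma .
\end{equation}

Next we bound $F(0)$. Let $\Lambda_j=\int G_j$, and let $\Lambda$ be the sum of the
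$\Lambda_j$, each acting on its own tensor factor. The mean value property gives
$\|F_j(0)x\|^2\le\int\|F_jx\|^2$ for all $x$, so
$F_j(0)^*F_j(0)\le I+\Lambda_j\le e^{\Lambda_j}$. Tensor products preserve inequalities
between positive operators. Therefore $F(0)^*F(0)\le e^\Lambda$.

Let $P$ be the spectral projection of $\Lambda$ for the interval $[0,16hB]$ and put
$v=F(0)P\psi$. Then
\begin{equation}\label{eq: v}
\|v\|\le e^{8hB}.
\end{equation}
By \eqref{eq: mehler} we have $\EE_\omega\Lambda_j\le hI$, and there are at most $B$ active
machines. Since $I-P\le\Lambda/(16hB)$, we get $\EE\|(I-P)\psi\|^2\le1/16$, and so
\begin{equation}\label{eq: P}
\EE\|(I-P)\psi\|\le1/4 .
\end{equation}

\paragraph{Step 6: conclusion.}
For fixed $(\theta,\omega)$, consider the bounded analytic function
\[
q(\zeta)=\big\langle\psi,T(\kappa(\zeta))F(\zeta)^{-1}v\big\rangle,
\]
the inner product being linear in its second argument. At the origin,
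\[
|q(0)|=|\langle\psi,T(0)P\psi\rangle|\ge p(0)-\|(I-P)\psi\| .
\]
On $\Gamma$ we have $|q|\le64^Be^{8hB}$, by \eqref{eq: gamma} and \eqref{eq: v}. On
$\Gamma^c$ the matrix $F$ is unitary and $0\le T\circ\kappa\le I$, so that
\[
|q|\le\|(T\circ\kappa)\psi\|\,\|v\|\le(p\circ\kappa)^{1/2}e^{8hB}.
\]
Subharmonicity of $\log|q|$ and Jensen's inequality now give
\[
\log|q(0)|\le\int\log|q|\le(8+\log64)hB+\frac{1-h}2\log\bar p\le13hB+\frac14\log\bar p .
\]
Thus $p(0)-\|(I-P)\psi\|\le e^{13hB}\bar p^{1/4}$ for every $(\theta,\omega)$. This
inequality no longer involves $F$, so no measurable choice of $F$ is needed. Taking
expectations and using \eqref{eq: P}, we find
\[
\frac{11}{16}\le e^{13hB}(\EE\bar p)^{1/4}\le e^{13hB-d}.
\]
Hence $13hB\ge d/2$. Since $h\le4000\eps$, this proves that $B\gtrsim d/\eps$.

\subsection{Proof of Lemma \ref{lem: sign}}\label{sec: proof sign}

\paragraph{Step 1: a walk with an isolated eigenvalue.}
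For every $\lambda>0$ there is a power of two $D$ such that for all $k\ge1$ there is a
$D$-regular bipartite multigraph with $4^k$ vertices on each side whose normalized
biadjacency matrix has second singular value at most $\lambda$. One can take the bipartite
double cover of a fixed power of the Margulis--Gabber--Galil graph (Hoory et al.\ (2006),
Section 8). Below, $\lambda$ is a small universal constant. We choose such a graph with
edge set $\cE$ of size $N$, where $\max(d,1/r)\le N\lesssim d+1/r$.

Norms $\|\cdot\|_p$ of complex functions on $\cE$ refer to the uniform probability measure,
and $\one$ is the constant function. Let $Q$ and $Q'$ be the conditional expectations given
the left and the right endpoint. In the manner of Szegedy (2004), define the unitary
\[
W_0=-\big(I+(\ii-1)Q\big)\big(I+(\ii-1)Q'\big).
\]
It fixes $\one$ and preserves the functions with mean zero. Let $Q_0$ be the projection on
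the constants. The operators $QQ'-Q_0$ and $Q'Q-Q_0$ have norm at most $\lambda$ on $L^2$
and at most $2$ on $L^\infty$. By the Riesz--Thorin theorem they have norm at most
$\sqrt{2\lambda}$ on $L^4$. Put $S=Q+Q'$. On the mean-zero subspace of $L^p$, for
$p\in\{2,4\}$, we then have
\[
S^2=S+O(\sqrt\lambda),\qquad I-W_0=2I+(\ii-1)S+O(\sqrt\lambda).
\]
It follows that $\frac12(I-\ii S)(I-W_0)=I+O(\sqrt\lambda)$, where the first factor has norm
at most $3/2$. We fix $\lambda$ so small that
\begin{equation}\label{eq: gap}
\|f\|_p\le2\|(I-W_0)f\|_p\qquad\text{for }p\in\{2,4\}\text{ and all }f\text{ with mean zero}.
\end{equation}
In particular $1$ is a simple eigenvalue of $W_0$, and the others are at distance at least
$1/2$ from it.

Let $g=2^{-12}$. For $V:\cE\to[-1,1]$ put $W_V=e^{\ii gV}W_0$. This unitary is within $g$ of
$W_0$, so its eigenvalues are within $g$ of the spectrum of $W_0$. By continuity along the
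segment from $0$ to $V$, it has exactly one eigenvalue $e^{\ii\phi(V)}$ within $g$ of $1$.
This eigenvalue is simple, $|\phi(V)|\le2g$, and all others are at distance at least $1/3$
from $1$. Let $e_V$ be a corresponding unit eigenvector with nonnegative mean. We need three
properties:
\begin{align}
&\partial\phi/\partial V(v)=g|e_V(v)|^2/N\quad\text{for }v\in\cE,\label{eq: hf}\\
&\|e_V-\one\|_4\le8g,\label{eq: flat}\\
&|e_{V'}(v)|\le2|e_V(v)|\quad\text{if $V$ and $V'$ differ only at }v.\label{eq: local}
\end{align}

The first is the formula $\partial e^{\ii\phi}=\langle e_V,(\partial W_V)e_V\rangle$ for the
derivative of a simple eigenvalue of a unitary matrix.

For the second, write $e_V=a\one+f$ with $0\le a\le1$ and $f$ of mean zero. Then
$(I-W_0)f=(1-e^{\ii(\phi-gV)})e_V$, so \eqref{eq: gap} gives $\|f\|_4\le6g(1+\|f\|_4)$. Hence
$\|f\|_4\le7g$, and $1-a\le\|f\|_2^2\le g$.

For the third, note that
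\[
(W_V-e^{\ii\phi(V')})e_{V'}=(e^{\ii g(V-V')}-1)e^{\ii\phi(V')}e_{V'}
\]
is supported at $v$ and has $L^2$-norm at most $2g|e_{V'}(v)|/\sqrt N$. On the orthogonal
complement of $e_V$, the eigenvalues of $W_V$ are at distance at least $1/4$ from
$e^{\ii\phi(V')}$. The component of $e_{V'}$ in that complement therefore has $L^2$-norm at
most $8g|e_{V'}(v)|/\sqrt N$, and so supremum norm at most $8g|e_{V'}(v)|$. This gives
$|e_{V'}(v)|\le|e_V(v)|+8g|e_{V'}(v)|$, which implies \eqref{eq: local}.

\paragraph{Step 2: the action of one machine.}
Consider a machine with data $x$. The centre draws a vector $\hat x\in\{-1,1\}^d$ with
independent coordinates and mean $\hat\mu$. We pad both vectors with ones to length $N$ and
put $w=(x-\hat x)/2$. The two parties share a uniformly random bijection
$\pi:\{1,\dots,N\}\to\cE$. The centre holds a probe of $N$ qubits, with basis vectors
$\ket\xi$, $\xi\in\{-1,1\}^N$. Define $V_\xi$ by
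\[
V_\xi(\pi(i))=w_i\xi_i .
\]
We claim that for every integer $t\ge1$ and $\eta\in(0,1/2)$, the map
\begin{equation}\label{eq: gate}
\ket\xi\mapsto e^{\ii t\phi(V_\xi)}\ket\xi
\end{equation}
can be performed, with the work registers ending in a fixed state and with error at most
$\eta$ in norm, at a cost
\begin{equation}\label{eq: cost}
\lesssim t+\log^2(1/\eta)+\log(1/\eta)\log N .
\end{equation}
The operations below use the probe only as a control. It is therefore enough to bound the
error for each fixed $\xi$, and we write $V=V_\xi$.

A function $f$ on $\cE$ is represented by the state $N^{-1/2}\sum_vf(v)\ket v\ket v$, with
one copy of the edge at each party. The centre prepares $\one$ and hands over one copy, at
cost $\log_2N$. To apply $I+(\ii-1)Q$, both parties write the edge as its left endpoint
together with a label in $\{1,\dots,D\}$. The operator acts on the label only. So the machine
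sends its copy of the label, and the centre applies the operator to the pair of labels and
sends the copy back. The same works for $Q'$. To apply $e^{\ii gV}$, the machine computes
$x_{\pi^{-1}(v)}$ into a qubit and sends it. The centre applies the phase and returns the
qubit, and the machine erases it by reversing its computation. Thus $W_V$ and its inverse
cost $O(1)$. The same holds if they are controlled by a qubit of the centre, which then makes
its own operations conditional on that qubit.

For a unit vector $f$, let $R_f$ be the unitary that multiplies $f$ by a primitive sixth root
of unity, $(1+\ii\sqrt3)/2$, and fixes its orthogonal complement. The gates $R_\one^{\pm1}$
cost $O(\log N)$, by moving the whole edge to the centre and back. The gates $R_{e_V}^{\pm1}$
can be approximated as follows. Take a fresh qubit and apply a Hadamard gate, a controlled
$W_V$ and another Hadamard gate. On an eigenvector with eigenvalue $u$ this leaves the
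eigenvector unchanged, and the qubit reads $1$ with probability $|1-u|^2/4$. That probability
is at most $g^2/4$ for $e_V$ and at least $1/36$ for the other eigenvectors. Do this $k$ times
without measuring, apply the desired phase if the fraction of ones is below $1/72$, and undo
the $k$ steps. By Hoeffding's inequality the error is $O(e^{-ck})$ for a universal $c>0$, and
the cost is $O(k)$.

We now use the fixed-point search of Grover (2005). It states that the unitaries $G_0=I$,
$G_{k+1}=G_kR_\one G_k^{-1}R_{e_V}G_k$ satisfy
\[
1-|\langle e_V,G_k\one\rangle|^2=\big(1-|\langle e_V,\one\rangle|^2\big)^{3^k}.
\]
By \eqref{eq: flat} the right side is at most $2^{-3^k}$, and $G_k$ consists of fewer than
$3^k$ gates. Hence a fixed word $G$ of $O(\log(1/\eta))$ gates maps $\one$ to within $\eta/4$
of a unimodular multiple of $e_V$. It follows that
\[
\|G^{-1}W_V^tG\one-e^{\ii t\phi(V)}\one\|_2\le\eta/2 .
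\]
Approximate each of the gates $R_{e_V}^{\pm1}$, at cost $O(\log(1/\eta))$, so that their errors
sum to at most $\eta/2$. This proves the claim.

\paragraph{Step 3: the protocol and its cost.}
Let $\ell=\lceil r^{-2}\rceil$, $t=\lceil rN\rceil$ and $\eta=gr^2/1024$. The probe starts in
the uniform superposition. The map \eqref{eq: gate} is performed with each of $\ell$ machines
in turn, using independent copies of $(\hat x,\pi)$. The centre then measures on the $i$th
qubit of the probe the observable $\ii(\ket{1}\bra{-1}-\ket{-1}\bra{1})$, and calls the outcome
$s_i\in\{-1,1\}$.

With $L=\log(2/r)$ we have $t\lesssim1+rd$, $\log(1/\eta)\lesssim L$ and
$\log N\lesssim L+\log(1+rd)$. Since $\log^2(1+rd)\lesssim rd$, the cost \eqref{eq: cost} is
$\lesssim rd+L^2$ per machine. This gives the stated total.

\paragraph{Step 4: the mean of the output.}
Suppose first that \eqref{eq: gate} is performed exactly. Fix $i\le d$ and the signs
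$\xi_k$, $k\ne i$. For one machine let $v=\pi(i)$, let $V^u$ be $V_\xi$ with its value at $v$
replaced by $u\in[-1,1]$, and put $\Phi=\phi(V^1)-\phi(V^{-1})$. The variable $\Phi$ is
independent of $w_i$. Since $w_i\in\{-1,0,1\}$, changing $\xi_i$ from $-1$ to $1$ increases
$\phi(V_\xi)$ by $w_i\Phi$. As the machines are independent,
\begin{equation}\label{eq: chi}
\EE s_i=2^{-(N-1)}\sum_{(\xi_k)_{k\ne i}}\operatorname{Im}\chi^\ell,
\qquad\text{where }\chi=\EE e^{\ii tw_i\Phi}.
\end{equation}

To bound the moments of $\Phi$, condition on $(w_k)_{k\ne i}$. Let $u$ be a most frequent value
among the numbers $w_k\xi_k$, $k\ne i$. Given the function $V^u$, the edge $v$ is uniformly
distributed on $\{V^u=u\}$, a set of at least $N/3$ edges. By \eqref{eq: flat}, the variable
$X=e_{V^u}(v)$ therefore satisfies $\EE|X-1|^4\le3(8g)^4$. Hence $\EE|X|^2\ge1/2$ and
$\EE|X|^4\le2$. Integrating \eqref{eq: hf} over the value at $v$, and using \eqref{eq: local} in
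both directions, we get
\[
\frac{g|X|^2}{2N}\le\Phi\le\frac{8g|X|^2}{N}.
\]
Since $rN\le t\le2rN$, this yields $\EE t\Phi\ge gr/4$ and $\EE(t\Phi)^2\le512g^2r^2$. The
inequalities $y-y^2/2\le\sin y\le y$ for $y\ge0$ then show that
$gr/8\le\EE\sin(t\Phi)\le23gr$.

Now let $\Delta=\mu_i-\hat\mu_i\in[r/2,r]$; the case of negative $\Delta$ is symmetric. We have
\[
\operatorname{Im}\chi=\frac\Delta2\,\EE\sin(t\Phi)\in\Big[\frac{gr^2}{32},12gr^2\Big],\qquad
\operatorname{Re}\chi\ge1-\frac12\EE(t\Phi)^2\ge1-\frac{r^2}4 .
\]
As $|\chi|\le1$, it follows that $gr^2/32\le\arg\chi\le16gr^2$. Because
$r^{-2}\le\ell\le2r^{-2}$, we obtain $|\chi|^\ell\ge1/2$ and $g/32\le\ell\arg\chi\le32g<1$. So
every term $\operatorname{Im}\chi^\ell$ in \eqref{eq: chi} is at least $g/128$.

The actual final state is within $\ell\eta\le g/512$ of the ideal one. This changes $\EE s_i$ by
at most $g/256$, which leaves $\EE s_i\ge g/256=2^{-20}$.

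\subsection{Proof of Theorem \ref{thm: upper}}\label{sec: proof upper}

Take $\sigma=1$. It suffices to obtain $\EE_\theta(\hat\theta_i-\theta_i)^2\lesssim\eps^2$ for all
$i$ at the stated cost, with one machine if $\eps\ge1$ and $O(\eps^{-2})$ machines if $\eps<1$.
The theorem then follows upon dividing $\eps$ by a constant. Every step below uses fresh
machines.

\paragraph{Step 1: binary data.}
Let $\eps<1$ and consider the setting of Lemma \ref{lem: sign}. We search for $\mu$ in stages and
repeat the early stages more often, as is customary in phase estimation (Higgins et al.\ (2009)).
Put $r_k=(3/4)^k$, let $K$ be the first index with $r_K\le\eps$, and start from $\hat\mu=0$. In
stage $k=0,\dots,K-1$, run the protocol of the lemma with $r=r_k$ an odd number of times, of the
order $K-k$. Move each $\hat\mu_i$ by $r_k/4$ in the direction of the majority of the outputs
$s_i$. Since $\sum_{k\ge0}r_k/4=1$, the vector $\hat\mu$ stays in $[-1,1]^d$.

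Fix $i$. Say that stage $k$ fails if at its start $r_k/2\le|\mu_i-\hat\mu_i|\le r_k$ and the
majority has the wrong sign. By Hoeffding's inequality we can choose the number of repetitions
so that this has probability at most $2^{-(K-k)}$. A stage that starts with error at most $r_k$
and does not fail ends with error at most $r_{k+1}$. If the first failure is in stage $k$, the
final error is at most $r_k+\sum_{l\ge k}r_l/4=2r_k$. Therefore
\[
\EE(\hat\mu_i-\mu_i)^2\le r_K^2\Big(1+4\sum_{l\ge1}(8/9)^l\Big)\le33\eps^2 .
\]
Summing over the stages, we have used $O(\eps^{-2})$ machines, at a cost
$\lesssim d/\eps+\eps^{-2}\log^2(2/\eps)$.

\paragraph{Step 2: Gaussian data.}
Like Cai and Wei (2020) we first localize and then refine. Machine $1$ truncates $Y^1_i$ to
$[-R_i,R_i]$, rounds it to a grid of mesh $\max(\eps,1)$ and sends the result $\tilde\theta_i$.
This costs $\lesssim\sum_i\log(2+R_i/\eps)$, and
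$|\tilde\theta_i-\theta_i|\le|Z^1_i|+\max(\eps,1)$. If $\eps\ge1$ we are done, so let $\eps<1$.

For $a\ge1$ put $c_a(u)=\exp(\ii u/a-1/(2a^2))$, so that
$\EE_\theta\exp(\ii Y^j_i/a)=c_a(\theta_i)$. A machine can draw conditionally independent signs
with means $\cos(Y^j_i/a)$, or with means $\sin(Y^j_i/a)$. This produces binary data with
independent coordinates, whose means are the real or the imaginary parts of the
$c_a(\theta_i)$. Given an estimate $\hat c$ of $c_a(\theta_i)$ and a current estimate $u_0$ of
$\theta_i$, the \emph{update at scale $a$} is a minimizer $u$ of $|\hat c-c_a(u)|$ over
$[u_0-a,u_0+a]$. If $|u_0-\theta_i|\le a$, then $|u-\theta_i|\le2a$ and
$|c_a(u)-c_a(\theta_i)|\le2|\hat c-c_a(\theta_i)|$. In that case
\begin{equation}\label{eq: update}
|u-\theta_i|\le\pi\sqrt e\,a\,|\hat c-c_a(\theta_i)|\le6a\,|\hat c-c_a(\theta_i)| .
\end{equation}

We first update $\tilde\theta_i$ at scale $a=1+4\sqrt{\log(1/\eps)}$, for which
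$\PP(|\tilde\theta_i-\theta_i|>a)\le2\eps^8$. To this end $O(a^4)$ machines send their signs as
classical bits, and the centre averages them. By Hoeffding's inequality this gives
$|\hat c-c_a(\theta_i)|\le1/(6a)$ except with probability $O(\eps^8)$. Since $a^4\lesssim1/\eps$,
the cost is $\lesssim d/\eps$. By \eqref{eq: update} the new error is at most $1$, outside an
event of probability $O(\eps^8)$.

Finally we update at scale $1$, with $\hat c$ obtained from two runs of Step 1, and call the
result $\hat\theta_i$. Outside the exceptional event \eqref{eq: update} applies, and the
contribution to the mean squared error is $\lesssim\eps^2$. In all cases
$|\hat\theta_i-\theta_i|\le|Z^1_i|+a+2$. By the Cauchy--Schwarz inequality the exceptional event
therefore contributes $\lesssim a^2\eps^4\lesssim\eps^2$.

\section{Proofs for Section \ref{sec: smooth}}\label{app: B}

\subsection{Proof of Theorem \ref{thm: smooth}}\label{sec: proof smooth}

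Put $\sigma=\sqrt{m/n}\le1$ and
\[
d_k=\min\Big\{n^{\frac1{1+2\beta}},\ B,\ (B/\sigma)^{\frac2{3+2\beta}},\
(k/\sigma^2)^{\frac1{1+2\beta}}\Big\},
\]
so that $\delta(B,k)\asymp d_k^{-2\beta}$ and $d_B\ge1$.

For the lower bound let $d=\lceil C_1d_B\rceil$, $R=Md^{-1/2-\beta}$ and $\eps=R/1000$. The cube
$[-R,R]^d$, extended by zeros, lies in $H^\beta(M)$. On this cube the observations with $i>d$ are
just private randomness. If a protocol of cost at most $B$ had maximal risk at most $d\eps^2$,
Theorem \ref{thm: lower} would give
\[
B\gtrsim d,\qquad B\gtrsim\sigma d^{3/2+\beta},\qquad\min(m,B)\gtrsim\sigma^2d^{1+2\beta}.
\]
Together these say that $d\lesssim d_B$, which is false for $C_1$ large enough. Hence the minimax
risk is at least $d\eps^2\asymp d_B^{-2\beta}$.

For the upper bound let $k=B/\log^2B$ and $d=\lfloor c_1d_k\rfloor$, with $c_1\in(0,1)$ small. If
$d=0$, the estimator $0$ has risk $\lesssim1\lesssim d_k^{-2\beta}$. Otherwise we apply Theorem
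\ref{thm: upper} to the first $d$ coordinates, with $R_i=Mi^{-1/2-\beta}$ and
$\eps=d^{-1/2-\beta}$, and estimate the others by zero. Since $\sum_{i\le d}\log(d/i)\le d$, we have
\[
\sum_{i\le d}\log\Big(2+\frac{R_i}\eps\Big)\lesssim d\le c_1B,\qquad
\frac{d\sigma}\eps\le c_1B,\qquad\frac{\sigma^2}{\eps^2}\le c_1\min(m,k).
\]
Moreover $\log(2+\sigma/\eps)\lesssim\log B$. So for $c_1$ small enough there are sufficiently many
machines and the cost is at most $B$. The risk is at most
\[
d\eps^2+M^2\sum_{i>d}i^{-1-2\beta}\lesssim d^{-2\beta}\lesssim d_k^{-2\beta},
\]
as required.

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\small
\item Aaronson, S. and Ambainis, A. (2005). Quantum search of spatial regions. \emph{Theory Comput.} 1.
\item Braverman, M., Garg, A., Ma, T., Nguyen, H.~L. and Woodruff, D.~P. (2016). Communication lower bounds for statistical estimation problems via a distributed data processing inequality. \emph{STOC}.
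\item Buhrman, H., Cleve, R. and Wigderson, A. (1998). Quantum vs.\ classical communication and computation. \emph{STOC}.
\item Cai, T.~T. and Wei, H. (2020). Distributed Gaussian mean estimation under communication constraints: optimal rates and communication-efficient algorithms. arXiv:2001.08877.
\item Cai, T.~T. and Wei, H. (2022). Distributed nonparametric function estimation: optimal rate of convergence and cost of adaptation. \emph{Ann. Statist.} 50.
\item Chakraborty, A., Banik, M. and de Wolf, R. (2026). Exponential advantage of multipartite entanglement over quantum communication with applications to bounded-storage cryptography. arXiv:2607.27957.
\item Chakraborty, S., Chattopadhyay, A., H{\o}yer, P., Mande, N.~S., Paraashar, M. and de Wolf, R. (2022). Symmetry and quantum query-to-communication simulation. \emph{STACS}.
\item Coifman, R.~R., Cwikel, M., Rochberg, R., Sagher, Y. and Weiss, G. (1982). A theory of complex interpolation for families of Banach spaces. \emph{Adv. Math.} 43.
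\item Cornelissen, A., Hamoudi, Y. and Jerbi, S. (2022). Near-optimal quantum algorithms for multivariate mean estimation. \emph{STOC}.
\item Doosti, M., Sweke, R. and Wadhwa, C. (2026). Distributed quantum property testing with communication constraints. arXiv:2604.05962.
\item Garg, A., Ma, T. and Nguyen, H.~L. (2014). On communication cost of distributed statistical estimation and dimensionality. \emph{NIPS}.
\item Gilboa, D., Michaeli, H., Soudry, D. and McClean, J.~R. (2024). Exponential quantum communication advantage in distributed inference and learning. \emph{NeurIPS}.
\item Gill, R.~D. and Levit, B.~Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1.
\item Giovannetti, V., Lloyd, S. and Maccone, L. (2006). Quantum metrology. \emph{Phys. Rev. Lett.} 96.
\item Gragera Garc\'es, M. and Pira, L. (2026). Quantum ring all-reduce: communication and privacy advantages for distributed learning. arXiv:2606.20344.
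\item Grover, L.~K. (1997). Quantum telecomputation. arXiv:quant-ph/9704012.
\item Grover, L.~K. (2005). Fixed-point quantum search. \emph{Phys. Rev. Lett.} 95.
\item Higgins, B.~L., Berry, D.~W., Bartlett, S.~D., Mitchell, M.~W., Wiseman, H.~M. and Pryde, G.~J. (2009). Demonstrating Heisenberg-limited unambiguous phase estimation without adaptive measurements. \emph{New J. Phys.} 11.
\item Hoory, S., Linial, N. and Wigderson, A. (2006). Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43.
\item Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.
\item Jordan, S.~P. (2005). Fast quantum algorithm for numerical gradient estimation. \emph{Phys. Rev. Lett.} 95.
\item Kremer, I. (1995). \emph{Quantum Communication}. Master's thesis, Hebrew University of Jerusalem.
\item P\'erez-Garc\'ia, D., Wolf, M.~M., Palazuelos, C., Villanueva, I. and Junge, M. (2008). Unbounded violation of tripartite Bell inequalities. \emph{Comm. Math. Phys.} 279.
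\item Pisier, G. (1992). Interpolation between $H^p$ spaces and non-commutative generalizations I. \emph{Pacific J. Math.} 155.
\item Razborov, A.~A. (2003). Quantum communication complexity of symmetric predicates. \emph{Izv. Math.} 67.
\item Szab\'o, B. and van Zanten, H. (2019). An asymptotic analysis of distributed nonparametric methods. \emph{J. Mach. Learn. Res.} 20.
\item Szab\'o, B. and van Zanten, H. (2020). Adaptive distributed methods under communication constraints. \emph{Ann. Statist.} 48.
\item Szegedy, M. (2004). Quantum speed-up of Markov chain based algorithms. \emph{FOCS}.
\item Wiener, N. and Masani, P. (1957). The prediction theory of multivariate stochastic processes I. \emph{Acta Math.} 98.
\item Yao, A.~C.-C. (1993). Quantum circuit complexity. \emph{FOCS}.
\item Zhang, Y., Duchi, J.~C., Jordan, M.~I. and Wainwright, M.~J. (2013). Information-theoretic lower bounds for distributed statistical estimation with communication constraints. \emph{NIPS}.
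\item Zhao, H. et al.\ (2026). Exponential quantum advantage in processing massive classical data. Preprint.
\item Zhu, Y. and Lafferty, J. (2018). Distributed nonparametric regression under communication constraints. \emph{ICML}.
\end{list}

\end{document}
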